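\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\Ch}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\SO}{{\rm SO}}

\begin{document}

\title{Constant cycle curves of arbitrary order on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huybrechts showed that a linear system on a complex K3 surface contains only finitely many constant cycle curves of bounded order, and asked for their number. For the very general polarized K3 surface $(X,H)$ of any genus, we remove the bound on the order in all linear systems $|mH|$ with $m\leq512$. In $|H|$ itself the constant cycle curves are exactly the rational curves, so that they are counted by the Yau--Zaslow formula.
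\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a complex projective K3 surface. A curve $C\subset X$ is a \emph{constant cycle curve} if all its points have the same class in $\Ch^2(X)$. This class is then the Beauville--Voisin class $c_X$. For integral $C$ with generic point $\eta_C$, the class
$$\kappa_C=[\eta_C]-c_X\in\Ch^2(X_{\CC(C)})$$
is torsion, and its order is called the \emph{order} of $C$. Rational curves have order one, and by Huang \cite{Huang} every positive integer occurs as an order.

Huybrechts \cite[Prop.\ 5.1]{Huy} proved that a linear system contains only finitely many constant cycle curves of any given order. The order cannot be ignored in general, since an elliptic pencil on a Kummer surface may contain infinitely many constant cycle curves \cite[Lem.\ 6.5]{Huy}. This leaves two questions. Is the bound on the order needed when $X$ has general moduli? And, as asked in \cite[Sec.\ 10.2]{Huy}, can the curves be counted?

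\subsection{}
Let $\kf_g$, $g\geq2$, be the moduli space of K3 surfaces with a primitive polarization of degree $2g-2$. Define the Yau--Zaslow numbers $N_g$ by
$$\sum_{g\geq0}N_gq^g=\prod_{k\geq1}(1-q^k)^{-24}=1+24q+324q^2+3200q^3+\cdots.$$
In the primitive linear system both questions have a complete answer.

\begin{thm}\label{thm:prim} Fix $g\geq2$.

{\rm i)} For very general $(X,H)\in\kf_g$, a curve in $|H|$ is a constant cycle curve if and only if it is rational. Hence $|H|$ contains exactly $N_g$ constant cycle curves, and all of them have order one.

{\rm ii)} For every $n\geq1$ there is a dense Zariski open subset of $\kf_g$ such that, for each $(X,H)$ in this subset with $\rho(X)=1$, the constant cycle curves of order $\leq n$ in $|H|$ are exactly the $N_g$ rational curves.
\end{thm}

Higher multiples of $H$ can contain non-rational constant cycle curves. Finiteness nevertheless persists in a range of multiples that does not depend on $g$.

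\begin{thm}\label{thm:mult}
Let $(X,H)\in\kf_g$ be very general and $1\leq m\leq512$. Then $|mH|$ contains only finitely many constant cycle curves, of all orders taken together.
\end{thm}

This is a special case of a criterion that also applies to higher Picard numbers and to one-parameter families. For us, a \emph{family} of K3 surfaces is a smooth proper morphism $\kx\to B$ from an algebraic space to a smooth irreducible complex variety, projective over a dense open subset of $B$.

\begin{thm}\label{thm:crit}
Let $\kx\to B$ be a family of K3 surfaces with a line bundle $\kl$. Let $T$ be the rational transcendental lattice of the very general fibre and $N=\dim T$. Assume:

{\rm a)} $N\geq5$ and the connected algebraic monodromy group on $T$ is $\SO(T)$.

{\rm b)} Some fibre $X_0$ has a non-isotrivial genus one fibration whose fibre class $F$ satisfies
$$(\kl|_{X_0}.F)\leq2^{\lfloor(N-3)/2\rfloor}.$$
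Then, for very general $b\in B$, the linear system $|\kl_b|$ contains only finitely many constant cycle curves.
\end{thm}

Condition b) cannot simply be dropped from Theorem \ref{thm:crit}. We have not been able to decide whether Theorem \ref{thm:mult} holds for all $m$, see Section \ref{sec:final}.

\subsection{}
As in \cite{Huy}, constant cycle curves are detected by the extension class of Green \cite{Green} and Voisin \cite{Voisin}, and we use the algebraicity of zero loci of normal functions \cite{BP}.

For Theorem \ref{thm:prim} we degenerate to an elliptic K3 surface and pass to the universal cover of a nodal fibre. Both devices come from Bryan and Leung \cite{BL}. The main new ingredient is Proposition \ref{prop:fibres}, which says that on a sufficiently general elliptic K3 surface \emph{every} fibre has a non-trivial period. For nodal fibres these periods are regulators of higher Chow cycles, of the kind studied in \cite{Asakura,CDKL}.

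For Theorem \ref{thm:crit} we first show that infinitely many constant cycle curves force a large family of curves with a Kuga--Satake factor in their Jacobians. The use of the Ax--Schanuel theorem for torsion loci of normal functions follows Gao--Zhang \cite{GZ} and Kerr--Tayou \cite{KT}. The representation theory is that of van Geemen--Voisin \cite{vGV}. This step alone gives no contradiction once the genus of the curves is large. The contradiction comes from specializing the family to $X_0$, where its dimension forces it to contain a curve that it cannot contain.

For other developments we refer to Torelli \cite{Torelli}, on correspondences preserving constant cycle curves, and to Huang \cite{Huang2}, on finiteness for fixed order in dimension four.

\section{Periods of curves}\label{sec:periods}

\subsection{}
Cohomology has rational coefficients unless stated otherwise. Let $\sigma$ be a non-zero holomorphic two-form on $X$, and let $\Pi\subset\CC$ be the countable group of its periods over $H_2(X,\QQ)$. For a curve $C\subset X$ define
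$$p_C:H_1(C,\QQ)\to\CC/\Pi,\qquad\gamma\mapsto\int_\Gamma\sigma,\quad\partial\Gamma=\gamma.$$
This is well defined, because $H_1(X,\QQ)=0$ and $\sigma$ vanishes on $C$. If $D$ is a curve mapping to $X$ and $\gamma\in H_1(D,\QQ)$, we write $p(\gamma)$ for the period of the image of $\gamma$.

Let $\widetilde C$ be the normalization of $C_{\rm red}$. We call $C$ \emph{exact} if $p(\gamma)=0$ for all $\gamma\in H_1(\widetilde C,\QQ)$.

Let $T\subset H^2(X)$ be a sub-Hodge structure with $\sigma\in T_\CC$ that is orthogonal to the components of $C$. Its preimage $M$ in the relative cohomology $H^2(X,\widetilde C)$ of the map $\widetilde C\to X$ is an extension of mixed Hodge structures
\begin{equation}\label{eqn:ext}
0\to H^1(\widetilde C)\to M\to T\to0.
\end{equation}
With the natural integral structures, it has a class
$$\nu(C)\in{\rm Ext}^1_{\rm MHS}(T_\ZZ,H^1(\widetilde C,\ZZ)).$$
Suppose that $T$ is the transcendental lattice and $C$ is integral. Then $\nu(C)$ is, up to sign, the transcendental Abel--Jacobi invariant of $\kappa_C$, see \cite{Green,Voisin}. By \cite[Cor.\ 5.5]{Huy},
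\begin{equation}\label{eqn:ccc}
C\text{ is a constant cycle curve of order }n\quad\Longrightarrow\quad n\cdot\nu(C)=0.
\end{equation}
Applied to the components, this shows that $\nu(C)$ is torsion for every constant cycle curve. We shall need nothing else about constant cycle curves, except that rational curves are examples of order one \cite[Lem.\ 6.1]{Huy}.

The line $F^2M$ is spanned by the lift $\tilde\sigma$ of $\sigma$ given by integration over relative cycles. If $\phi:T\to M$ is a rational splitting of the vector spaces in (\ref{eqn:ext}), then $\tilde\sigma-\phi(\sigma)\in H^1(\widetilde C,\CC)$ and
\begin{equation}\label{eqn:period}
p(\gamma)=\langle\tilde\sigma-\phi(\sigma),\gamma\rangle\bmod\Pi.
\end{equation}
Since $\Pi$ consists of the values at $\sigma$ of the rational linear forms on $T$, the curve $C$ is exact if and only if $\phi(\sigma)=\tilde\sigma$ for some rational splitting $\phi$. In particular, $C$ is exact whenever $\nu(C)$ is torsion.

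\subsection{}\label{sec:strata}
Let $\kx\to B$ be a family with a line bundle $\kl$. The relative linear system $|\kl|\to B$ is proper. The transcendental lattice of the very general fibre defines a local system $T$ on $B$.

Over a dense open subset of $B$, we can decompose $|\kl|$ into finitely many irreducible locally closed subvarieties $S$ with the following properties. Each $S$ is smooth over $B$, the components of the curves $C_s$, $s\in S$, have locally constant multiplicities, and the $\widetilde C_s$ form a smooth projective family. We call these $S$ the \emph{strata}.

On a stratum, (\ref{eqn:ext}) is an admissible variation of mixed Hodge structures and $\nu$ is an admissible normal function. We use the same letters $T$, $M$, $H^1$ for the local systems and their fibres. By \cite{BP}, the zero locus of $k\cdot\nu$ is algebraic for each $k\geq1$. The irreducible components of these loci will be called \emph{torsion components}.

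Choose $\sigma$ holomorphically, locally on $B$. A local flat splitting $\phi:T_\CC\to M_\CC$ defines an analytic subset
$$Z_\phi:=\{s\mid\phi(\sigma_s)=\tilde\sigma_s\}$$
of the open subset of $S$ on which it is given.

\begin{lem}\label{lem:deriv}
The Gauss--Manin connection defines an injection
$$T_{S/B,s}\to H^{1,0}(\widetilde C_s),\qquad v\mapsto\nabla_v\tilde\sigma.$$
Consequently, $Z_\phi\to B$ is unramified and $\dim Z_\phi\leq\dim B$.
\end{lem}

\begin{proof}
We may keep the surface fixed. Pull $\sigma$ back to the family of normalizations, contract with a local lift of $v$, and restrict to $\widetilde C_s$. The result is a holomorphic one-form that does not depend on the lift. By Stokes' theorem its class is $\nabla_v\tilde\sigma$.

At smooth points of $C_{s,\rm red}$, the form $\sigma$ identifies the normal bundle with the cotangent bundle. So the one-form vanishes only if $v$ moves no component of $C_s$ to first order. As $S$ is a subvariety of the linear system along which the multiplicities are constant, this means $v=0$.

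For the last assertion, note that $\phi(\sigma)$ is flat along the fibres of $S\to B$.
\end{proof}

In particular, a genus one fibration on a K3 surface has at most countably many smooth fibres $F$ with $p_F=0$. Also, a torsion component that dominates $B$ has dimension $\dim B$.

\subsection{}\label{sec:limit}
Let $\Delta$ be a disc with coordinate $s$. A \emph{semistable family} is a proper map $\kd\to\Delta$ from a smooth surface, smooth over $\Delta^*$, whose central fibre $D_0$ is reduced and nodal. The specialization map $H_1(D_s)\to H_1(\kd)=H_1(D_0)$ is surjective.

Suppose that an arc $\Delta\to|\kl|$ maps $\Delta^*$ into a stratum. After shrinking $\Delta$ and a ramified base change, the normalizations $\widetilde C_s$ extend to a semistable family with a morphism $f:\kd\to\kx$. The cycle $f_*[D_0]$ is the limit of the curves $C_{s,\rm red}$, and it has the same support as $C_0$.

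\begin{lem}\label{lem:limit}
Let $f:\kd\to\kx$ be a morphism over $\Delta$ from a semistable family to a smooth family of K3 surfaces. Let $\gamma_s\in H_1(D_s,\QQ)$, for real $s>0$, be a flat family of classes with specialization $\gamma_0\in H_1(D_0,\QQ)$. If $p(\gamma_s)=0$ for all $s>0$, then $p(\gamma_0)=0$.
\end{lem}

\begin{proof}
Trivialize $\kx$ differentiably. Represent the $\gamma_s$ by combinations of loops that cross the necks $xy=s$ radially. These can be chosen of bounded length and converging uniformly to loops that represent $\gamma_0$. The images of $\gamma_s$ and $\gamma_0$ are then joined by cylinders whose area tends to zero.

Add these cylinders to a chain $\Gamma_0$ bounding $f_*\gamma_0$. This gives a flat family of relative classes $\Gamma_s$ with boundary $\gamma_s$, and $\int_{\Gamma_s}\sigma_s$ converges to $\int_{\Gamma_0}\sigma_0$.

As $H_2(X_0,\QQ)$ is countable, there is a single class $\alpha$ with $\int_{\Gamma_s}\sigma_s=\int_\alpha\sigma_s$ for uncountably many $s$. Both sides are analytic for $s>0$, so they agree identically. Now let $s$ tend to $0$.
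\end{proof}

\section{Fibres of elliptic K3 surfaces}\label{sec:fibres}

Let $V\cong\CC^{22}$ be the space of pairs of polynomials $a=\sum_{i=0}^8a_it^i$ and $b=\sum_{i=0}^{12}b_it^i$. Consider the Weierstrass equation
$$y^2=x^3+a(t)x+b(t),\qquad\delta:=4a^3+27b^2=\sum\delta_it^i,\qquad\sigma=dt\wedge\frac{dx}y.$$
The pair $(a,b)$ is \emph{minimal} if there is no point of $\PP^1$ at which $a$ vanishes to order $\geq4$ and $b$ to order $\geq6$. A minimal pair with $\delta\ne0$ defines a K3 surface with at most rational double points. Let $V^\circ\subset V$ be the open set on which $\delta$ has $24$ simple zeros in $\PP^1$. There the surface is smooth and all its singular fibres are nodal.

\begin{prop}\label{prop:fibres}
For $(a,b)$ outside a meagre subset of $V^\circ$, one has $p_F\ne0$ for every fibre $F$, whether smooth or nodal.
\end{prop}

The proof occupies the rest of this section. Suppose that the assertion is false. We denote the fibre over $t=0$ by $E$.

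\subsection{}
We first produce an irreducible locally closed subvariety $\mathcal Z\subset V^\circ\times\PP^1$ that dominates $V^\circ$ and parametrizes fibres with $p_F=0$.

The nodal fibres are parametrized by a finite \'etale cover of $V^\circ$. Locally on this cover, $p_F=0$ defines a countable union of analytic subsets. If this locus is not meagre, then by analytic continuation it contains a component of the cover, which we take for $\mathcal Z$.

Otherwise, the surfaces with an exact smooth fibre form a non-meagre set. Then, for some rational splitting $\phi$, the set $Z_\phi$ contains a germ $Y$ that maps isomorphically onto an open subset of $V^\circ$. Differentiating $\phi(\sigma)=\tilde\sigma$ along $Y$ gives
$$\phi(\nabla_v\sigma)=\nabla_v\tilde\sigma\in F^1M.$$
The Weierstrass family dominates its $18$-dimensional period domain, so at a general point $\sigma$ and the $\nabla_v\sigma$ span $F^1T$. Hence $\phi$ is a morphism of mixed Hodge structures along $Y$. Thus $Y$ lies in a torsion component, which we take for $\mathcal Z$.

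Now apply to each point $(a,b,t)\in\mathcal Z$ all elements of ${\rm GL}_2$ that move $t$ to $0$, and let $Z\subset V$ be the closure of the resulting set of pairs. It is irreducible, and $p_E=0$ on a dense Zariski open subset $Z^\circ\subset Z\cap V^\circ$. It is invariant under the Borel subgroup fixing $0$, and ${\rm GL}_2\cdot Z$ is dense, so its codimension is at most one. By Lemma \ref{lem:deriv} we have $Z\ne V$. Hence $Z=\{h=0\}$ for an irreducible polynomial $h$.

\subsection{}
We claim that \emph{$Z$ contains a minimal pair $v_0$ for which $E$ has Kodaira type $I_k$ with $3\leq k\leq12$.}

Let us first show that the pair of constant polynomials $(-3,2)$ lies in $Z$. By invariance under $t\mapsto\lambda t$, the polynomial $h$ is homogeneous for the grading $\deg a_i=\deg b_i=i$. If its degree is positive, it vanishes at $(-3,2)$.

If its degree is zero, then $h=h(a_0,b_0)$. As $Z$ is also invariant under $(a,b)\mapsto(\lambda^8a,\lambda^{12}b)$, it is then the closure of the locus where $j(E)$ has a given value. If this value is $\infty$, then again $(-3,2)\in Z$.

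Suppose that the value is finite, and choose $(\alpha,\beta)\ne(0,0)$ with $h(\alpha,\beta)=0$. Then $Z$ contains $(\alpha c^2,\beta c^3)$ for every quartic polynomial $c$. If $c$ has four simple zeros, this pair defines a K3 surface with rational double points. Approach it by an arc in $Z^\circ$ and resolve simultaneously after a base change. Lemma \ref{lem:limit} shows that $p_E=0$ whenever $c(0)\ne0$. Replacing $c(t)$ by its translates, we find uncountably many smooth fibres with $p_F=0$ on a single K3 surface. This contradicts Lemma \ref{lem:deriv}.

Thus $Z$ meets the affine space $A:=\{a_0=-3,\ b_0=2\}\cong\CC^{20}$ in a point where all $\delta_i$ vanish. Therefore
$$\dim\big(Z\cap A\cap\{\delta_1=\delta_2=0\}\big)\geq17.$$
The non-minimal pairs in $A$ form a set of dimension $1+4+6=11$. The functions $a_1,\ldots,a_8,\delta_1,\ldots,\delta_{12}$ are coordinates on $A$, so the locus $\delta_1=\cdots=\delta_{12}=0$ has dimension $8$. Any point of the above intersection outside these two sets can serve as $v_0$.

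\subsection{}
We now compute a period of $E$ near $v_0$. Fix a small $r>0$. For pairs close to $v_0$, the discriminant has $k$ zeros $u_1,\ldots,u_k$ in the disc $|t|\leq r$, and they are close to $0$.

Varying $b$ changes the $(k-1)$-jet of $\delta$ at $0$ arbitrarily, so the map from $V$ to ${\rm Sym}^k(\CC)$ given by these zeros is a submersion at $v_0$. Ordering the zeros therefore gives a smooth finite cover $V'$ of a neighbourhood of $v_0$, on which $u_1,\ldots,u_k$ are part of a coordinate system.

For $|t|\leq r$ the fibre is a Tate curve with parameter
$$q=({\rm unit})\cdot\prod_j(t-u_j).$$
The periods of $dx/y$ on it are $\varpi$ and $\varpi\log(q)/2\pi i$, where $\varpi$ is holomorphic and nowhere zero in $t$ and on $V'$. Put
$$\Theta_j(t):=\int_{u_j}^t\varpi\,dt,\qquad\theta_j:=\Theta_j(0).$$
Then $\theta_j$ is $u_j$ times a unit, so the $\theta_j$ are also part of a coordinate system on $V'$.

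In the fibre over $t=r$, take the cycle with period $\varpi\log(q)/2\pi i$ and a chain $\Gamma_r$ bounding it. Transport the cycle along a path from $r$ to $0$ that meets no $u_j$ except possibly at its end point. Adding the resulting tube to $\Gamma_r$, we obtain a chain $\Gamma$ with boundary in $E$. Integration by parts gives
$$\int_r^0\varpi\log(t-u_j)\,dt=\theta_j\log(-u_j)-\Theta_j(r)\log(r-u_j)-\int_r^0\frac{\Theta_j(t)}{t-u_j}\,dt,$$
where the first term is to be omitted if $u_j=0$. The other two terms are holomorphic on $V'$. Hence
\begin{equation}\label{eqn:log}
\pm2\pi i\left(\int_\Gamma\sigma-\int_{\Gamma_r}\sigma\right)=\sum_j\theta_j\log u_j+(\text{holomorphic on }V').
\end{equation}

The rational double points can be resolved simultaneously over a finite cover of a neighbourhood of $v_0$, and the fibre over $r$ stays smooth. Hence $\int_{\Gamma_r}\sigma$, as well as each period of $\sigma$ over a closed cycle, has only finitely many branches near $v_0$.

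\subsection{}
Let $Z'\subset V'$ be an irreducible component of the germ of the preimage of $Z$. Let $J$ be the set of indices $j$ for which $u_j$ does not vanish identically on $Z'$. As $Z'$ is a hypersurface, $J$ is not empty. We work on the connected dense open subset of smooth points of $Z'$ that lie over $Z^\circ$ and satisfy $u_j\ne0$ for all $j\in J$.

There $p_E=0$. By countability, $\int_\Gamma\sigma$ agrees locally with the period over a fixed rational closed cycle. By (\ref{eqn:log}), the function $\sum_{j\in J}\theta_j\log u_j$ therefore has only finitely many branches. But continuation along a loop on which $u_j$ has winding number $w_j$ adds $2\pi i\sum w_j\theta_j$ to this function. Hence, for every loop,
\begin{equation}\label{eqn:wind}
\sum_{j\in J}w_j\theta_j=0\quad\text{on }Z'.
\end{equation}

First take the boundary of a general small disc in $Z'$ centred over $v_0$. Then $w_j>0$ for all $j\in J$. Being a hypersurface, $Z'$ must equal the smooth hypersurface defined by (\ref{eqn:wind}). In particular, no $\theta_j$ with $j\notin J$ can vanish identically on it, and so $J=\{1,\ldots,k\}$.

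Since $k\geq3$, this hypersurface contains points at which $\theta_1$ vanishes and no other $\theta_j$ does. Near such a point take a small loop around $\theta_1=0$. Then (\ref{eqn:wind}) gives $\theta_1=0$ on $Z'$, contradicting $1\in J$. This proves Proposition \ref{prop:fibres}.\qed

\section{Constant cycle curves in the primitive linear system}\label{sec:prim}

\subsection{}\label{sec:family}
Fix an elliptic K3 surface $X_0\to\PP^1$ as in Proposition \ref{prop:fibres}, with section $\Sigma$ and fibre class $F$. The class $H_0:=\Sigma+gF$ is primitive and nef, of square $2g-2$. Since $h^0(H_0)=g+1=h^0(gF)$, every member of $|H_0|$ is the sum of $\Sigma$ and $g$ fibres.

Let $(\kx,\kh)\to B$ be the universal family over a connected \'etale neighbourhood of $(X_0,H_0)$ in the moduli stack of quasi-polarized K3 surfaces, which is a smooth Deligne--Mumford stack \cite[Sec.\ 2]{Maulik}. The open subset of $B$ over which $\kh$ is ample is quasi-finite and dominant over $\kf_g$. For $g\geq3$ this subset contains the point $(X_0,H_0)$, so algebraic spaces are needed only for $g=2$.

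\begin{prop}\label{prop:rational}
Let $\Delta\to|\kh|$ be an arc with $C_0\in|H_0|$ that maps $\Delta^*$ into a stratum. If $C_s$ is integral and exact for all $s\ne0$, then these curves are rational.
\end{prop}

\begin{proof}
Choose a semistable model $f:\kd\to\kx$ as in Section \ref{sec:limit}, where $\kx$ now denotes the family over $\Delta$. Since $f_*[D_0]=C_0$, exactly one component $\Sigma'\subset D_0$ dominates $\PP^1$, and it maps isomorphically onto $\Sigma$.

Let $D$ be a connected component of the union of the other components of $D_0$. It is mapped into a single fibre $F$, and hence meets $\Sigma'$ in exactly one point. It suffices to show that every such $D$ is a tree of rational curves, for then $D_0$ has arithmetic genus zero.

By Lemma \ref{lem:limit}, the map $p_F$ vanishes on the image of $H_1(D,\QQ)$. As $p_F\ne0$, the map $H_1(D,\QQ)\to H_1(F,\QQ)$ is not surjective. So either $f(D)$ is a point, or $F$ is nodal and $\pi_1(D)\to\pi_1(F)=\ZZ$ is trivial.

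Let $t$ be a local coordinate on $\PP^1$ vanishing at the image of $F$. We claim that the function $t\circ f$ on the central fibre extends to the formal completion $\widehat\kd$ of $\kd$ along $D$. If $f(D)$ is a point, extend $t$ to a germ on $\kx$ at this point and pull back.

In the other case, let $\Omega\subset\kx$ be a neighbourhood that deformation retracts onto $F$, and let $\widetilde\Omega$ be its universal cover. The preimage of $F$ in the central fibre $\widetilde\Omega_0$ is an infinite chain of $(-2)$-curves. Near $D$ the map $f$ lifts to $\widetilde\Omega$, and the lift sends $D$ onto a finite subchain $R$.

The chain $R$ contracts to a rational double point of type $A$. So the formal completion of $\widetilde\Omega_0$ along $R$ satisfies $H^1(\ko)=0$. This group contains the obstruction to lifting a function modulo $s^i$ to a function modulo $s^{i+1}$. Hence $t$ extends, order by order in $s$, to the formal completion of $\widetilde\Omega$ along $R$. Pulling back proves the claim.

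By Zariski's lemma $D$ is negative definite, so it contracts to a normal point $z$ of a surface. By the theorem on formal functions, $\widehat\ko_z=H^0(\widehat\kd,\ko)$. The ring $\widehat\ko_z/(s)$ is Cohen--Macaulay and generically reduced, and its only branch is the image of $\Sigma'$. It therefore embeds into the complete local ring $\CC[[t]]$ of $\Sigma'$.

By the claim, the image contains $t$, and so $\widehat\ko_z/(s)=\CC[[t]]$. Thus $z$ is a smooth point. Then $D$ is the exceptional divisor of a sequence of blow-ups of a smooth surface, and hence a tree of rational curves.
\end{proof}

\subsection{}
\emph{Proof of Theorem \ref{thm:prim}.}
Stratify $|\kh|$ over a dense open subset of $B$ as in Section \ref{sec:strata}. The curves in the strata are integral, because this holds on the very general fibre.

Let $Z$ be a torsion component that dominates $B$. Its closure in $|\kh|$ is proper over $B$ and therefore meets $|H_0|$. Choose an arc centred at such a point whose punctured part lies in $Z$. By Proposition \ref{prop:rational}, the stratum containing $Z$ parametrizes rational curves.

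Hence, on a stratum of curves of positive geometric genus, the zero locus of $k\cdot\nu$ does not dominate $B$ for any $k$. Remove from $B$ the closures of the images of these loci, for $k\leq n$ in case ii) and for all $k$ in case i). By (\ref{eqn:ccc}), on each remaining surface of Picard number one, all the constant cycle curves in question are rational.

Conversely, rational curves are constant cycle curves of order one. For generic $(X,H)$ the integral rational curves in $|H|$ are nodal by Chen \cite{Chen}. If moreover $\rho(X)=1$, their number is $N_g$ by Yau--Zaslow and Beauville \cite{YZ,Beauville}.\qed

\section{Finiteness of constant cycle curves of arbitrary order}\label{sec:finite}

\subsection{}
Let $(\kx,\kl)\to B$ satisfy condition a) of Theorem \ref{thm:crit} and put $n:=\dim B$. For a subspace $U\subset\Hom(T,H^1)$ and a vector $\tau\in T_\CC$, write
$$U(\tau):=\{u(\tau)\mid u\in U_\CC\}\subset H^1_\CC.$$

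\begin{prop}\label{prop:KS}
Suppose that a stratum $S$ has infinitely many torsion components dominating $B$. Then there is a smooth irreducible variety $S'$, quasi-finite over $S$ and smooth over $B$ of relative dimension
$$d\geq2^{\lfloor(N-3)/2\rfloor},$$
and there are rational subvariations of Hodge structures $U\subset\Hom(T,H^1)$ and $K\subset H^1$ on $S'$, such that at each $s\in S'$:

{\rm i)} $K^{1,0}=U(\sigma)$, and $\dim U(\tau)=d$ for every non-zero isotropic $\tau\in T_\CC$.

{\rm ii)} $p(\gamma)=0$ for every $\gamma\in H_1(\widetilde C_s,\QQ)$ that annihilates $K$.
\end{prop}

The proof uses the following facts. Let $M$ be an admissible, graded-polarizable variation of integral mixed Hodge structures on a smooth connected variety, with base point $o$ and connected algebraic monodromy group $G$.

\smallskip
-- \emph{Monodromy} \cite{Deligne,SZ,Andre}. The monodromy invariants of $M$ form a mixed Hodge substructure of each fibre. The Lie algebra of $G$ is a subvariation of ${\rm End}(M)$, and the image of $G$ in ${\rm GL}({\rm Gr}^WM)$ is semisimple.

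\smallskip
-- \emph{Ax--Schanuel} \cite[Thm.\ 1.3]{BT}. Assume that the monodromy lies in $G$. Let $\Lambda$ be the analytic set of pairs $(s,\psi)$, where $\psi:M_{s,\CC}\to M_{o,\CC}$ is a parallel transport. Then $G(\CC)\cdot\Lambda$ is an algebraic $G$-torsor over the base. Let $R$ be an irreducible algebraic subvariety of it, and let $Y$ be an irreducible component of $R\cap\Lambda$ whose image in the base is Zariski dense. Then
\begin{equation}\label{eqn:AS}
\dim R\geq\dim Y+\dim G.
\end{equation}

Condition a) remains true on every smooth connected variety dominating $B$. If such a variety maps to $S$ over $B$, then on it
\begin{equation}\label{eqn:noinv}
\Hom(T,H^1)\text{ has no non-zero monodromy invariants.}
\end{equation}
Indeed, there would otherwise be a non-zero complex invariant of pure Hodge type. It would be injective, as $T_\CC$ is irreducible. This is impossible, because $T$ has three non-zero Hodge components and $H^1$ has at most two.

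\subsection{}\label{sec:leaf}
The first step towards Proposition \ref{prop:KS} is to find a \emph{complex} flat splitting $\phi$ and a smooth $n$-dimensional germ $Y\subset Z_\phi$ whose Zariski closure has dimension $>n$.

Let $P\to S$ be the algebraic affine bundle of all complex splittings of (\ref{eqn:ext}). The Gauss--Manin connection defines an algebraic foliation on $P$, whose leaves are the graphs of the flat splittings. Let $P_0\subset P$ be the closed algebraic subset defined by $\phi(\sigma)=\tilde\sigma$.

Each dominating torsion component gives an $n$-dimensional germ in $P_0$ tangent to the foliation, namely the graph of a rational splitting over a small open subset of its smooth locus. Choose an irreducible closed subvariety $W\subset P_0$ that contains infinitely many of these germs and is minimal with this property. Then $\dim W>n$, and every non-empty Zariski open subset of $W$ meets one of the germs contained in $W$.

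On the smooth locus of $W$, intersect the tangent spaces of $W$ with the foliation. By Lemma \ref{lem:deriv} these intersections inject into the tangent spaces of $B$, so their dimension is at most $n$. It equals $n$ along the germs, and hence everywhere by semicontinuity. We obtain a foliation of rank $n$ on the smooth locus of $W$. Its leaf through $(s,\phi)$ projects to a germ $Y\subset Z_\phi$ that is \'etale over $B$.

The points of $P_0$ with $\phi$ rational form a countable union of analytic sets of dimension $\leq n$. We can therefore choose $(s,\phi)$ with $\phi$ not rational.

Suppose that the Zariski closure of $Y$ has dimension $n$. By analytic continuation, all branches of $\phi$ on its smooth locus satisfy $\phi(\sigma)=\tilde\sigma$. The values of $\sigma$ on an open subset of $B$ span a monodromy invariant subspace of $T_\CC$, hence all of $T_\CC$. So all branches agree and $\phi$ is invariant. By (\ref{eqn:noinv}) there is at most one invariant splitting. As invariance is a rational linear condition, $\phi$ is rational, a contradiction.

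\subsection{}
Let $S'$ be a dense open subset of the Zariski closure of $Y$ that is smooth over $B$, of relative dimension $d\geq1$. Replace $S'$ by a finite \'etale cover, so that the monodromy of $M$ lies in the connected group $G$, and replace $Y$ by a germ lifted to this cover. It is still Zariski dense.

Let $U$ be the kernel of the action of $G$ on $T\oplus H^1$. It is a vector group, which we identify with its Lie algebra, a rational subvariation of $\Hom(T,H^1)$. The group $G$ normalizes $U$ and surjects onto $\SO(T)$, which over $\CC$ acts transitively on the non-zero isotropic vectors. So $e:=\dim U(\tau)$ is the same for all such vectors $\tau$. We claim that
\begin{equation}\label{eqn:tangent}
e=d\quad\text{and}\quad U(\sigma)\subset H^{1,0}.
\end{equation}

To see that $e\leq d$, consider the algebraic set
$$R:=\{(s,\psi)\in G(\CC)\cdot\Lambda\mid\psi(\tilde\sigma_s)\in\phi(T_{o,\CC})\},$$
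where the base point $o$ is chosen in $Y$. An element $u\in U_\CC$ changes $\psi(\tilde\sigma_s)$ by $u(\tau)$, where $\tau$ is the image of $\psi(\tilde\sigma_s)$ in $T_{o,\CC}$. This vector $\tau$ is non-zero and isotropic. So $R$ meets each $U_\CC$-orbit in codimension $e$ or not at all, and
$$\dim R\leq n+d+\dim G-e.$$
On the other hand, $R\cap\Lambda$ is locally of the form $Z_\phi$. It has dimension at most $n$ and contains a lift of $Y$. Applying (\ref{eqn:AS}) to a component of $R$ containing this lift gives $\dim R\geq n+\dim G$. Hence $e\leq d$.

Next, the semisimple group $G/U$ acts on the affine space of splittings modulo $U$, and so it has a rational fixed point. This point is unique by (\ref{eqn:noinv}) and semisimplicity. Represent it locally on $S'$ by a flat rational splitting $\phi_0$.

The maps $T\to M$ that lift a multiple of the identity, taken modulo $U$, form an admissible extension of $\QQ(0)$ by $\Hom(T,H^1)/U$. Its invariants are spanned by the class of $\phi_0$, which is therefore a Hodge class. So at each point there is an element $u\in U_\CC$ such that $\phi_0+u$ preserves the Hodge filtration. It then sends $\sigma$ to $\tilde\sigma$, and thus
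\begin{equation}\label{eqn:modU}
\tilde\sigma-\phi_0(\sigma)\in U(\sigma).
\end{equation}

Along a fibre of $S'\to B$, both $\phi_0(\sigma)$ and the subbundle $U(\sigma)$ are flat. Differentiating (\ref{eqn:modU}) and using Lemma \ref{lem:deriv}, we find $\dim(U(\sigma)\cap H^{1,0})\geq d$. Together with $e\leq d$, this proves (\ref{eqn:tangent}).

\subsection{}
Let $K\subset H^1$ be the image of the evaluation map $T\otimes U\to H^1$. Assertion ii) of Proposition \ref{prop:KS} follows from (\ref{eqn:period}) and (\ref{eqn:modU}). It remains to identify $K^{1,0}$ and to bound $d$.

An element of $\Hom(T,H^1)$ of type $(-2,1)$ is determined by its value at $\sigma$, which lies in $H^{0,1}$. By (\ref{eqn:tangent}), the Hodge structure $U$ therefore has only the types $(-1,0)$ and $(0,-1)$.

As $N\geq5$, the Lie algebra $\mathfrak{so}(T_\CC)$ is simple. Let $\mathfrak s$ be the ideal of ${\rm Lie}(G/U)_\CC$ that maps isomorphically onto it. Let $\mu$ be the operator acting by $i$ on all Hodge components of type $(i,j)$. It normalizes ${\rm Lie}(G/U)_\CC$, and hence $\mathfrak s$. Let $\mu_T\in\mathfrak s$ be the element acting as $\mu-1$ on $T_\CC$. Then $\mu-\mu_T$ commutes with $\mathfrak s$.

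Now $\mu$ has at most two eigenvalues on $U_\CC$ and on $H^1_\CC$. So $\mu_T$ has at most two eigenvalues on each of their irreducible $\mathfrak s$-constituents. On the representation of $\mathfrak{so}_N$ with highest weight $(\lambda_1,\lambda_2,\ldots)$, the eigenvalues of $\mu_T$ are $\lambda_1,\lambda_1-1,\ldots,-\lambda_1$. Hence every constituent is either trivial or a spin representation (half-spin for even $N$).

In particular, $T_\CC$ does not occur in $H^1_\CC$, so $U_\CC$ has no trivial constituent. Thus $U_\CC$ is a sum of spin representations. The same holds for $K_\CC$, whose weights are half-integral because it is a quotient of $T_\CC\otimes U_\CC$. It follows that $\mu=\mu_T+\frac12$ on $K_\CC$, and $K^{1,0}$ is the $\frac12$-eigenspace of $\mu_T$.

Every equivariant map from the tensor product of $T_\CC$ and a spin representation to a spin representation is a multiple of Clifford multiplication. The image of Clifford multiplication by $\sigma$ is the whole $\frac12$-eigenspace. Since the evaluation map is surjective onto $K$, we conclude that $U(\sigma)=K^{1,0}$.

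Finally, $K\ne0$ because $d\geq1$, and each of its constituents has dimension $2^{\lfloor(N-1)/2\rfloor}$. Hence
$$d=\tfrac12\dim K\geq2^{\lfloor(N-3)/2\rfloor}.$$
This proves Proposition \ref{prop:KS}.\qed

\subsection{}\label{sec:end}
\emph{Proof of Theorem \ref{thm:crit}.}
For very general $b$, every constant cycle curve in $|\kl_b|$ lies in a torsion component that dominates $B$, and each such component is generically finite over $B$. So it suffices to show that there are only finitely many of them. Suppose not, and take $S'$, $U$, $K$, $d$ as in Proposition \ref{prop:KS}.

Let $X_0$ be as in condition b). Write $\sigma_0$ for its two-form, $T_0\subset H^2(X_0)$ for the fibre of the local system $T$, and $L_0=\kl|_{X_0}$. Fix a point $o\in S'$. Each rational isometry $\iota:T_0\to T_o$ gives a subspace $U_o(\iota\sigma_0)\subset K_{o,\CC}$. Let $\mathcal A$ be the countable set of those weight one Hodge structures on $K_o$ whose $(1,0)$-part is one of these subspaces.

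The fibration on $X_0$ is not isotrivial, so only countably many fibres lie in any given isogeny class. Using also Lemma \ref{lem:deriv}, we can choose a smooth fibre $F$ such that
\begin{equation}\label{eqn:choice}
p_F\ne0\quad\text{and}\quad\Hom_{\rm HS}(A,H^1(F))=0\text{ for all }A\in\mathcal A.
\end{equation}

The closure of the image of $S'$ in $|\kl|$ is irreducible and proper over $B$. It therefore meets $|L_0|$ in a projective variety of dimension at least $d$. The divisors containing $F$ are cut out of $|L_0|$ by at most
$$h^0(F,L_0|_F)\leq\max\{(L_0.F),1\}\leq d$$
linear equations. Hence the closure contains a divisor $C_0\supset F$.

Choose an arc centred at $C_0$ whose punctured part lifts to $S'$, and a semistable model $f:\kd\to\kx$. Some component of $D_0$ maps onto $F$. Let $D$ be its normalization.

Over the disc, $T$ is constant and $\sigma_s$ is single-valued. So the local monodromy preserves $K_s^{1,0}=U(\sigma_s)$. It acts on $K_s$ as an automorphism of a polarized integral Hodge structure, and hence with finite order. It is also unipotent, and therefore trivial on $K_s$.

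The invariant part of the limit mixed Hodge structure on $H^1(D_s)$ is $H^1(D_0)$. Thus the limit $K_0$ of $K$ is a pure sub-Hodge structure of $H^1(D_0)$. As $\dim U(\tau)$ is constant on non-zero isotropic vectors,
$$K_0^{1,0}=\lim_{s\to0}U(\sigma_s)=U(\sigma_0).$$
So $K_0$ is isomorphic to a member of $\mathcal A$. By (\ref{eqn:choice}), the composition
$$K_0\subset H^1(D_0)\to H^1(D)\xrightarrow{\ {\rm trace}\ }H^1(F)$$
is zero.

Now let $\gamma\in H_1(F,\QQ)$. Take its transfer to $H_1(D,\QQ)$, and let $\gamma_0\in H_1(D_0,\QQ)$ be the image. We have just shown that $\gamma_0$ annihilates $K_0$. Hence any flat lift $\gamma_s\in H_1(D_s,\QQ)$ of $\gamma_0$ annihilates $K_s$, and $p(\gamma_s)=0$ by Proposition \ref{prop:KS}, ii). Lemma \ref{lem:limit} gives
$$0=p(\gamma_0)=\deg(D/F)\cdot p_F(\gamma).$$
As $\CC/\Pi$ is a $\QQ$-vector space, $p_F=0$. This contradicts (\ref{eqn:choice}).\qed

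\subsection{}
\emph{Proof of Theorem \ref{thm:mult}.}
Apply Theorem \ref{thm:crit} to the family of Section \ref{sec:family} with $\kl=\kh^{m}$. Here $N=21$. The family dominates $\kf_g$, so its monodromy group is arithmetic and condition a) holds. The fibration on $X_0$ has nodal fibres, so it is not isotrivial. Finally, $(mH_0.F)=m\leq2^9$.\qed

\section{Further questions and remarks}\label{sec:final}

\subsection{}
Theorem \ref{thm:prim} does not extend to $|3H|$. For $g=2$ this linear system contains the ramification curve of the double plane, which is a constant cycle curve of genus ten \cite[Sec.\ 7.1]{Huy}. We do not know whether all constant cycle curves in $|2H|$ on the very general surface are rational.

\subsection{}
Here are two more instances of Theorem \ref{thm:crit}. On the very general elliptic K3 surface with a section one has $N=20$. So every linear system $|L|$ with $(L.F)\leq256$ contains only finitely many constant cycle curves.

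A generic pencil of quartic surfaces has full monodromy, and it contains a smooth quartic with a line whose residual cubics form a non-isotrivial fibration. So on the very general member of the pencil, $|\ko(m)|$ contains only finitely many constant cycle curves for $m\leq170$.

\subsection{}
Condition a) alone does not imply finiteness. Let $X$ be the Kummer surface of the Jacobian $A$ of a curve of genus two. These surfaces form a family with $N=5$ and monodromy $\SO(T)$. A symmetric theta divisor $\Theta\subset A$ maps to a rational curve in $X$, and translations by torsion points act trivially on $\Ch^2(A)\otimes\QQ$. Hence the torsion translates of $\Theta$ give infinitely many constant cycle curves among the plane sections of the Kummer quartic.

For very general $(X,H)\in\kf_g$ and $m>512$, the question remains open. The arguments of Section \ref{sec:finite} show that a counterexample would have to resemble this one. There would be a family of curves in $|mH|$ of dimension $512r<m$, for some $r\geq1$, whose first cohomology contains $r$ copies of the spin representation of $\mathfrak{so}(H^\perp)$. We can neither construct such a family nor exclude it. The question raised in \cite[Sec.\ 5]{Huy} for positive characteristic is not addressed by our methods.

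\end{document}
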